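\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathfrak{B}}

\begin{document}

\title{Simultaneous extreme values of $L$-functions of higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show unconditionally that any two cuspidal automorphic $L$-functions over $\mb Q$ of degree at most six are simultaneously as large as $\exp(c\sqrt{\log T}/\log\log T)$ at some point $\frac12+it$ with $t\in[T,2T]$. The same holds for one $L$-function of arbitrary degree together with any number of $L$-functions of degree one or two. The proof combines the resonance method with an arcsine law for subharmonic functions, and it also applies in short intervals.
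\end{abstract}

\maketitle

\section{Introduction}

Soundararajan's resonance method \cite{So} produces values of $\zeta(\frac12+it)$ of size $\exp(c\sqrt{\log T/\log\log T})$ with $t\in[T,2T]$. It needs only a first moment, and so it applies to a single $L$-function of any degree \cite{AP}. Making several $L$-functions large at the same point is harder, since a large value of their product may be due to one factor alone. Heap--Li \cite{HL} overcame this by means of upper bounds for twisted second moments. Their main theorem states that
\begin{equation}\label{HL}
\max_{t\in[T,2T]}\min_{1\leqs j\leqs m}|L_j(\tfrac12+it)|\geqs\exp\bigg(c\sqrt{\frac{\log T}{\log\log T}}\bigg)
\end{equation}
for $m=2$ primitive $L$-functions on $GL(1)$ or $GL(2)$. Using fractional moments, Sourmelidis \cite{Sou} recently extended this to any number of such $L$-functions. Results to the right of the critical line can be found in \cite{IL,MPV,Sou}.

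Both arguments stop at degree two, beyond which sharp bounds for the second moment are unknown. In higher degree Heap--Li \cite[Theorem 3]{HL} obtained \eqref{HL} under the generalised Riemann Hypothesis (GRH) and the generalised Ramanujan conjecture. We have found no unconditional result in the literature, even one asserting that the minimum of two $GL(3)$ $L$-functions is unbounded on the critical line.

Our first theorem passes degree two with no unproved hypothesis. Throughout, $\pi_1,\dots,\pi_m$ are pairwise non-isomorphic cuspidal automorphic representations of $GL(d_1),\dots,GL(d_m)$ over $\mb Q$, normalised to have central characters of finite order, and $L_j(s)=L(s,\pi_j)$.

\begin{thm}\label{main thm}
Suppose that
\begin{equation}\label{degree}
\sum_{j:\,d_j\geqs3}\arcsin\Big(1-\frac2{d_j}\Big)<\frac\pi2 .
\end{equation}
Then there is a constant $c>0$, depending on the $\pi_j$, such that for all large $T$,
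\[
\max_{t\in[T,2T]}\min_{1\leqs j\leqs m}|L_j(\tfrac12+it)|\geqs\exp\bigg(c\frac{\sqrt{\log T}}{\log\log T}\bigg).
\]
\end{thm}

\begin{rem}
Condition \eqref{degree} allows any number of $L$-functions of degree at most two, together with any one of the following:
\begin{itemize}
\item one $L$-function of arbitrary degree;
\item two $L$-functions with degrees at most $(6,7)$, $(5,9)$, $(4,14)$ or $(3,34)$;
\item four $L$-functions of degree three.
\end{itemize}
For example, let $f$ be a holomorphic Hecke cusp form of level one, whose symmetric powers are cuspidal by \cite{NT}. The five functions $L(s,\operatorname{Sym}^kf)$, $0\leqs k\leqs4$, are simultaneously large. So are $\zeta(s)$, $L(s,f)$ and $L(s,\operatorname{Sym}^kf)$ for any fixed $k$.
\end{rem}

Theorem \ref{main thm} is a special case of the next result, which has no restriction on the degrees and holds in short intervals.

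\begin{thm}\label{short thm}
Fix $0<\theta\leqs1$ and put
\[
\beta_j=\frac2\pi\arcsin\Big(\max\Big(1-\frac{2\theta}{d_j},0\Big)\Big).
\]
There is a constant $c>0$ such that for all large $T$ there exists $t\in[T,T+T^\theta]$ for which
\[
|L_j(\tfrac12+it)|\geqs\exp\bigg(c\frac{\sqrt{\log T}}{\log\log T}\bigg)
\]
holds for all $j$ with at most $\lfloor\beta_1+\dots+\beta_m\rfloor$ exceptions. The set of such $t$ has measure at least $T^\theta\exp(-\log T/\log\log T)$.
\end{thm}

\begin{rem}
Among any $m$ of our $L$-functions of degree $d\geqs2$, more than $4m/(\pi\sqrt d)$ are therefore simultaneously large. Theorem \ref{short thm} also gives new information in the setting of \cite{HL}. Two Dirichlet $L$-functions are simultaneously large in every interval $[T,T+T^\theta]$ with $\theta>(2-\sqrt2)/4=0.146\ldots$, and two $GL(2)$ $L$-functions are when $\theta>(2-\sqrt2)/2=0.292\ldots$.
\end{rem}

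The exponent in these theorems is smaller than that in \eqref{HL} by a factor $\sqrt{\log\log T}$. A weak bound for the individual, untwisted, second moments restores this factor.

\begin{thm}\label{full thm}
Suppose that \eqref{degree} holds, and that for some $C$, all $j$ and all large $T$,
\begin{equation}\label{weak moment}
\int_{-T}^{T}|L_j(\tfrac12+it)|^2dt\leqs T\exp\Big(C\frac{\log T}{\log\log T}\Big).
\end{equation}
Then \eqref{HL} holds for some $c>0$ and all large $T$.
\end{thm}

For $d_j\leqs2$, \eqref{weak moment} follows from the approximate functional equation and the mean value theorem for Dirichlet polynomials. Thus Theorem \ref{full thm} contains the unconditional cases of \eqref{HL} due to Heap--Li and Sourmelidis, apart from the value of $c$. In general \eqref{weak moment} is a consequence of GRH (see \cite[Theorem 2.1]{Ch}).

Let us outline the proof for $\theta=1$. Write an $L$-function of degree $d\geqs2$ as
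\[
L(s)=D(s)+X(s)\ol{D(1-\ol s)}+B(s),
\]
where $X$ is the factor in the functional equation and $D$ is a partial sum of length just below $T$. A resonator makes the polynomials $D$ attached to all the $L_j$ large at once. We cannot show that the remainder $B$ is small, so we show that it cannot often \emph{cancel} the other two terms.

After division by $X^{1/2}$, those two terms oscillate at frequency $\frac d2\log T$, while $B$ behaves like a function of exponential type $(\frac d2-1)\log T$. Wherever $L$ is very small, $B$ must therefore oscillate faster than its type. This can happen, but Proposition \ref{arcsine} shows that it happens on a proportion at most $\frac2\pi\arcsin(1-\frac2d)$ of a long window. Under \eqref{degree} these sets cannot cover the window. The resonator must then make $D$ large on nearly all of the window, and for this we build it from the Fej\'er kernel.

Several ingredients have precedents. Working slightly off the critical line, and mollifying there, follows Radziwi\l\l--Soundararajan \cite{RaS}. Proposition \ref{arcsine} is in the spirit of the Bernstein inequalities on general sets of Baran \cite{Ba} and Totik \cite{To}, and its use of harmonic measure resembles the proof of the sharp weak type inequality for conjugate functions \cite{Da}.

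One would like to have \eqref{HL} unconditionally in all degrees, and ultimately with the extra factor $\sqrt{\log\log\log T}$ of Bondarenko--Seip \cite{BS}. We do not achieve this. Condition \eqref{degree} comes from the constant in Proposition \ref{arcsine}. The loss of $\sqrt{\log\log T}$ arises because $B$ might be as large as a power of $T$. This forces a window of length $\asymp1$, whereas the usual resonator acts on a window of length about $1/\log\log T$.

\section{Background on $L$-functions and mean values}

Let $\pi$ be a cuspidal representation of $GL(d)$, normalised as above. For $s=\sigma+it$ with $\sigma>1$ write
\[
L(s,\pi)=\sum_{n}\frac{\lambda_\pi(n)}{n^s}=\prod_p\prod_{i=1}^d\Big(1-\frac{\alpha_{\pi,i}(p)}{p^s}\Big)^{-1},\qquad \frac1{L(s,\pi)}=\sum_n\frac{\mu_\pi(n)}{n^s},
\]
and put $a_\pi(p^l)=\sum_i\alpha_{\pi,i}(p)^l$. By \cite{RS,MS}, for every prime $p$,
\begin{equation}\label{satake}
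|\alpha_{\pi,i}(p)|\leqs p^{1/2-1/(d^2+1)}.
\end{equation}
The function $L(s,\pi)$ is entire, apart from the pole of $\zeta(s)$, and satisfies
\begin{equation}\label{fe}
L(s,\pi)=X_\pi(s)\ol{L(1-\ol s,\pi)},\qquad X_\pi(s)\ol{X_\pi(1-\ol s)}=1.
\end{equation}
For bounded $\sigma$ and large $t$, the factor $X_\pi$ is holomorphic and Stirling's formula gives
\begin{equation}\label{stirling}
|X_\pi(s)|\asymp t^{d(1/2-\sigma)}.
\end{equation}
The convexity bound implies that
\begin{equation}\label{convex}
\frac{s-1}{s}L(s,\pi)\ll(1+|t|)^{d/2}\qquad(\sigma\geqs\tfrac12).
\end{equation}
See \cite[Chapter 5]{IK} for these facts. The following standard estimates will replace the Ramanujan conjecture.

\begin{lem}\label{RS lem}
For two such representations $\pi,\pi'$ we have, as $x\to\infty$,
\begin{equation}\label{l2}
\sum_{n\leqs x}\frac{|\lambda_\pi(n)|^2+|\mu_\pi(n)|^2}{n}\ll\log x
\end{equation}
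and, uniformly for $w$ bounded below by a positive constant,
\begin{equation}\label{pnt}
\sum_{x<n\leqs xe^w}\frac{\Lambda(n)a_\pi(n)\ol{a_{\pi'}(n)}}{n}=(1_{\pi\cong\pi'}+o(1))w.
\end{equation}
\end{lem}

\begin{proof}
Let $L^*(s,\pi\times\widetilde\pi')$ be the Rankin--Selberg $L$-function with the ramified Euler factors removed. Its Euler product converges absolutely for $\sigma>1$. On $\sigma=1$ it has no zeros or poles, except for a simple pole at $s=1$ when $\pi\cong\pi'$ \cite{JS,Sh}.

By Cauchy's identity (as in \cite{Br}), the coefficient of $L^*(s,\pi\times\widetilde\pi)$ at an unramified $p^l$ is the sum of the squared moduli of the Schur polynomials of degree $l$ in the $\alpha_{\pi,i}(p)$. It therefore dominates both $|\lambda_\pi(p^l)|^2$ and $|\mu_\pi(p^l)|^2$. The ramified primes contribute a bounded factor by \eqref{satake}, so the sum in \eqref{l2} is $\ll L^*(1+1/\log x,\pi\times\widetilde\pi)\ll\log x$.

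Next apply the Wiener--Ikehara theorem to the non-negative sequences $\Lambda(n)|a_\pi(n)+za_{\pi'}(n)|^2$ with $z^4=1$. Ramified primes are again negligible. Polarisation gives $\sum_{n\leqs x}\Lambda(n)a_\pi(n)\ol{a_{\pi'}(n)}=(1_{\pi\cong\pi'}+o(1))x$, and \eqref{pnt} follows by partial summation.
\end{proof}

From now on we write
\[
\LL=\log T,\qquad y_0=\LL^{-9/10}.
\]
The next lemma shows that a small value on the critical line usually persists on a disc containing many oscillations.

\begin{lem}\label{disc lem}
In any unit interval contained in $[T,2T]$, all $v$ outside a set of measure $O(\LL^{-1/10}\log\LL)$ satisfy
\begin{equation}\label{disc}
\max_{|s-1/2-iv|\leqs y_0}|L(s,\pi)|\leqs\exp(\LL^{1/5})|L(\tfrac12+iv,\pi)|.
\end{equation}
\end{lem}

\begin{proof}
By \cite[Proposition 5.7]{IK} there are $O(\LL)$ zeros $\rho$ whose ordinate $\gamma$ lies in a given unit interval at this height, and on our disc $\frac{L'}{L}(s,\pi)=\sum_{|\gamma-v|\leqs1}(s-\rho)^{-1}+O(\LL)$. If $v$ is not an ordinate, it follows that
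\[
\log\Big|\frac{L(s,\pi)}{L(\frac12+iv,\pi)}\Big|\leqs\sum_{|\gamma-v|\leqs1}\log\Big(1+\frac{y_0}{|v-\gamma|}\Big)+O(y_0\LL).
\]
The integral of the sum over a unit interval is $\ll \LL y_0\log(1/y_0)\ll\LL^{1/10}\log\LL$. Now apply Markov's inequality.
\end{proof}

We shall use the mean value theorem \cite{MV} in the form
\begin{equation}\label{mv}
\int_I\Big|\sum_{n\leqs N}g(n)n^{-it}\Big|^2dt=(|I|+O(N))\sum_{n\leqs N}|g(n)|^2
\end{equation}
for any interval $I$. To pass from mean values to maxima we use that a non-negative subharmonic function $\phi$ satisfies
\begin{equation}\label{submean}
\max_{|s-s_0|\leqs r}\phi(s)\leqs\frac1{\pi r_1^2}\iint_{|s-s_0|\leqs r+r_1}\phi .
\end{equation}

\section{Simultaneous large values:\\ set-up and proofs of Theorems \ref{main thm}, \ref{short thm} and \ref{full thm}}

We begin with the analytic input. For $h\geqs1$ let $\nu_h$ be the probability measure $h\,dx/(\pi(x^2+h^2))$ on $\mb R$.

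\begin{prop}\label{arcsine}
Given $0<b<a$ and $0<\epsilon<1$, there are $\delta>0$ and $h_0\geqs1$ with the following property. Let $h\geqs h_0$ and $0<\ell\leqs1$. Let $u$ be subharmonic on $|z|<6h^2$, with $e^u$ continuous, and suppose that
\[
u(\ol z)=u(z),\qquad u(z)\leqs b|\Im z|+1 .
\]
Let $\mc F\subset[-h^2,h^2]$ be measurable, and suppose that for each $x\in\mc F$ there is $g\geqs0$ with
\begin{equation}\label{flat}
u(z)\leqs g+a|\Im z|+\delta\ell\quad(|z-x|\leqs\ell),\qquad u(x+i\ell/2)\geqs g+a\ell/2-\delta\ell .
\end{equation}
Then $\nu_h(\mc F)\leqs\frac2\pi\arcsin(b/a)+\epsilon$.
\end{prop}

Put $d=\max_jd_j$ and $H=T^\theta$, and abbreviate $\lambda_{\pi_j},\mu_{\pi_j},a_{\pi_j},X_{\pi_j}$ to $\lambda_j,\mu_j,a_j,X_j$. Fix $0<\epsilon<\theta/10$ and let
\[
\kappa_j=\min(\theta,d_j/2)-\epsilon,\qquad b_j=d_j/2-\kappa_j,\qquad Y_j=T^{\kappa_j}.
\]
Fix $h\geqs1/\epsilon$ large enough for Proposition \ref{arcsine} to apply to each pair $(a,b)=(d_j/2,b_j)$. Implied constants may depend on the $\pi_j$ and on all fixed parameters.

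The scale $\eta$ of our window and the size $V$ of our large values are defined by
\begin{gather*}
\mc M=1+\max_j\frac1H\int_{\mb R}|L_j(\tfrac12+it)|^2\Big(1+\frac{|t-T|}H\Big)^{-2d-4}dt,\\
\eta=\frac1{\log\LL}+\frac{\log\mc M}{\LL},\qquad V=c\,\frac{\sqrt{\LL/\eta}}{\log\LL},
\end{gather*}
where $c>0$ will be fixed shortly. By \eqref{convex} we have $\mc M\ll T^d$, so for large $T$,
\begin{equation}\label{eta}
1/\log\LL\leqs\eta\leqs d+1 .
\end{equation}

We next construct the resonator. For an integer $K\geqs1$ put $c_k=-2(1-\frac k{K+1})$, so that
\[
f(\varphi):=\sum_{k=1}^Kc_k\cos k\varphi=1-\frac1{K+1}\Big(\frac{\sin((K+1)\varphi/2)}{\sin(\varphi/2)}\Big)^2 .
\]
Then $f\geqs\frac12$ outside a subset of $\mb R/2\pi\mb Z$ of measure $O(K^{-1/2})$. Let
\[
l_0=4(d^2+1),\qquad\Delta=l_0^2\log\LL,\qquad\mc X=\{x\in[-h^2,h^2]:f(\Delta\eta x)\geqs\tfrac12\}.
\]
Under $\nu_h$, the density of $\Delta\eta x$ modulo $2\pi$ is the Poisson kernel of radius $e^{-\Delta\eta h}\leqs1/e$, which is absolutely bounded. Also $\nu_h(|x|>h^2)\leqs1/h$. We may therefore fix $K$, in terms of $\epsilon$, so that
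\begin{equation}\label{X large}
\nu_h(\mc X)\geqs1-2\epsilon .
\end{equation}
Now set
\[
Z=e^{(K+1)\Delta},\qquad\mc P=\{p:\LL^{l_0}<p\leqs Z\},\qquad J=\Big\lfloor\frac{\epsilon\LL}{\log Z}\Big\rfloor,\qquad w=\frac1{20Kmh^2\eta}.
\]
Note that $Z=\LL^{O(1)}$, that $\LL/\log\LL\ll J\leqs\LL/\log\LL$, and that $1\ll w\leqs\Delta$. The sets
\[
\mc N_k=\{p^l:1\leqs l\leqs l_0,\ k\Delta<\log p^l\leqs k\Delta+w\}\qquad(1\leqs k\leqs K)
\]
are disjoint subsets of $\mc Q=\{p^l:p\in\mc P,\ 1\leqs l\leqs l_0\}$. Write $A(n)=\sum_ja_j(n)$. Let $r$ be the multiplicative function with
\[
r(n)=\frac{8Vc_k}{w}\,\frac{A(n)\log n}{\sqrt n}\qquad(n\in\mc N_k)
\]
and $r(n)=0$ at all other prime powers. On $\mc N_k$ we have $(\log n)^2\leqs l_0\Lambda(n)\log Z$, so \eqref{pnt} gives
\[
S:=\sum_{n\in\mc Q}|r(n)|^2\ll\frac{V^2\log\LL}{w}\ll c^2J,
\]
with constants independent of $c$. We fix $c$ so small that $S\leqs J/100$. Our resonator is
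\[
R(t)=\sum_{\omega(n)\leqs J}r(n)n^{-it},
\]
which has length at most $Z^J\leqs T^\epsilon$. Here $\omega(n)$ and $\Omega(n)$ count prime factors without and with multiplicity. Let $\mb P$ be the probability measure on $I=[T+H/4,T+3H/4]$ proportional to $|R(t)|^2dt$, and let $\mb E$ denote its expectation.

Finally we decompose $L_j$. Let $n_{\mc P}$ be the largest divisor of $n$ composed of primes of $\mc P$, and put
\[
D_j(s)=\sum_{n\in\mc D_j}\frac{\lambda_j(n)}{n^s},\qquad\mc D_j=\{n\leqs Y_j\}\cup\{n:\Omega(n_{\mc P})\leqs J,\ n/n_{\mc P}\leqs Y_j\}.
\]
This has length at most $Y_jT^\epsilon\leqs H$. Define
\[
B_j(s)=L_j(s)-D_j(s)-X_j(s)\ol{D_j(1-\ol s)},\qquad\BB_j(s)=|B_j(s)||X_j(s)|^{-1/2}.
\]
By \eqref{fe} we have $B_j(s)=X_j(s)\ol{B_j(1-\ol s)}$, and hence
\begin{equation}\label{symm}
\BB_j(1-\ol s)=\BB_j(s).
\end{equation}
Both $\log\BB_j$ and $\BB_j^2$ are subharmonic for bounded $\sigma$ and large $t$. The next two propositions describe $D_j$ at the scale $y_0$ and $B_j$ at the scale $\eta$.

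\begin{prop}\label{D prop}
Let $x\in\mc X$ and $s_0=\frac12+i(t+\eta x)$. With $\mb P$-probability $1-o(1)$, uniformly in $x$, there is a number $\Gamma\geqs2V$ such that
\[
|D_j(s)|\ll\LL e^\Gamma\,Y_j^{\max(1/2-\sigma,0)}\quad(|s-s_0|\leqs y_0),\qquad|D_j(s_0+y_0/2)|\gg e^\Gamma/\LL .
\]
\end{prop}

\begin{prop}\label{B prop}
With $\mb P$-probability $1-o(1)$ we have
\[
\BB_j(s)\leqs T^{\eta+b_j|\sigma-1/2|}\qquad\text{whenever }|s-\tfrac12-it|\leqs6h^2\eta .
\]
\end{prop}

\begin{proof}[Proof of Theorems \ref{main thm}, \ref{short thm} and \ref{full thm}]
Choose $(t,x)$ according to $\mb P\times\nu_h$ and let $s_0=\frac12+i(t+\eta x)$. Say that $j$ \emph{fails} if $x\notin\mc X$ or $|L_j(s_0)|<e^V$. We claim that
\begin{equation}\label{fail}
(\mb P\times\nu_h)(j\text{ fails})\leqs\frac2\pi\arcsin\frac{2b_j}{d_j}+3\epsilon+o(1).
\end{equation}

By \eqref{X large}, the event $x\notin\mc X$ contributes at most $2\epsilon$. At a further cost $o(1)$ we may assume the conclusions of Propositions \ref{D prop} and \ref{B prop}. At the same cost we may assume \eqref{disc} at $v=t+\eta x$: for fixed $t$, this $v$ lies in an interval of bounded length and has density at most $1/\eta\leqs\log\LL$, so Lemma \ref{disc lem} applies. Fix $t$ satisfying the conclusion of Proposition \ref{B prop}, and let $\mc F$ be the set of the remaining $x$ for which $j$ fails. The function
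\[
u(z)=\frac1{\eta\LL}\log\BB_j(\tfrac12+it+i\eta\ol z)\qquad(|z|<6h^2)
\]
is subharmonic and satisfies $u(\ol z)=u(z)\leqs b_j|\Im z|+1$.

Let $x\in\mc F$, and suppose that $|s-s_0|\leqs y_0$ and $\sigma\geqs\frac12$. Since $\Gamma\geqs2V\gg\LL^{1/2}/\log\LL$, \eqref{disc} gives
\[
|L_j(s)|\leqs\exp(V+\LL^{1/5})=o(e^\Gamma/\LL).
\]
Since $d_j-\kappa_j\geqs\frac12$, Proposition \ref{D prop} and \eqref{stirling} give
\[
|X_j(s)D_j(1-\ol s)|\ll\LL e^\Gamma\,T^{-(\sigma-1/2)/2},
\]
which is $o(e^\Gamma/\LL)$ at $s=s_0+y_0/2$. Thus $|B_j(s)|\ll\LL e^\Gamma$ and $|B_j(s_0+y_0/2)|\gg e^\Gamma/\LL$. By \eqref{stirling} and \eqref{symm},
\[
\log\BB_j(s)\leqs\Gamma+\tfrac12d_j\LL|\sigma-\tfrac12|+O(\log\LL)
\]
on the whole disc $|s-s_0|\leqs y_0$, and the reverse inequality holds at $s_0+y_0/2$. For large $T$ this is \eqref{flat} with $a=d_j/2$, $\ell=y_0/\eta$ and $g=\Gamma/(\eta\LL)$, because $(\log\LL)/(\eta\LL)=o(\ell)$. Proposition \ref{arcsine} bounds $\nu_h(\mc F)$, and integration over $t$ proves \eqref{fail}.

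Let $k=\lfloor\sum_j\beta_j\rfloor$, and note that $k<m$. Since $2b_j/d_j=\max(1-2\theta/d_j,0)+2\epsilon/d_j$, we can choose $\epsilon$ so that, for large $T$, the expected number of failing indices is at most a constant smaller than $k+1$. Then at most $k$ indices fail with probability $\gg1$. Hence there is an $x$ for which this happens with $\mb P$-probability $\gg1$. As $k<m$, we must have $x\in\mc X$, so $t+\eta x\in[T,T+H]$. By Lemma \ref{P lem}(ii) below, the set of these $t$ has measure $\gg He^{-J/20}$.

By \eqref{eta} we have $V\gg\sqrt{\LL}/\log\LL$, which proves Theorem \ref{short thm}. Theorem \ref{main thm} is the case $\theta=1$, $k=0$. Finally, if $\theta=1$ and \eqref{weak moment} holds, a dyadic decomposition gives $\log\mc M\ll\LL/\log\LL$. Then $\eta\ll1/\log\LL$ and $V\gg\sqrt{\LL/\log\LL}$, which proves Theorem \ref{full thm}.
\end{proof}

\section{The arcsine law: Proof of Proposition \ref{arcsine}}

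We attach to $u$ a holomorphic function $F$ with positive real part, which is close to $b$ at height $h$ and close to the ray $[a,\infty)$ just above $\mc F$. Write $z=x+iy$.

\subsection{A function with positive real part}
Let $\psi(z)=b|y|+\log^+(|z|/(2h^2))$. Put $v=\max(u,\psi)$ for $|z|<6h^2$ and $v=\psi$ elsewhere. Since $\psi\geqs u$ for $2eh^2\leqs|z|<6h^2$, the function $v$ is continuous and subharmonic on $\mb C$. It is even in $y$, and
\begin{equation}\label{v bound}
0\leqs v(z)-b|y|\leqs1+\log^+(|z|/(2h^2)).
\end{equation}
On the discs in \eqref{flat} we have $\psi=b|y|\leqs g+a|y|$. So \eqref{flat} remains true with $v$ in place of $u$.

On the upper half-plane let $U_0$ be the Poisson integral of $v|_{\mb R}$, and put
\[
U=U_0+by,\qquad F=U_y+iU_x .
\]
Then $F$ is holomorphic. By \eqref{v bound} and the Phragm\'en--Lindel\"of principle, $U\geqs v$.

We claim that $\Re F\geqs0$. Extend $U$ evenly to $\mb C$. The extension is continuous, is harmonic off $\mb R$, and majorises $v$ with equality on $\mb R$. It is therefore subharmonic. So is its convolution $U^\chi$, in the variable $x$, with a smooth compactly supported probability density $\chi$. The restriction of $U^\chi$ to $\mb R$ is smooth, and its first two derivatives lie in $L^2$, because $v(x)=\log(|x|/(2h^2))$ for large $|x|$. Its first derivative thus has an integrable Fourier transform, so $U^\chi_y$ is bounded and continuous on the closed upper half-plane. The distributional Laplacian of $U^\chi$ is the measure $2U^\chi_y(x+i0)\,dx$ on $\mb R$, whence $U^\chi_y(x+i0)\geqs0$. The maximum principle gives $U^\chi_y\geqs0$ for $y>0$. Letting $\chi$ tend to a point mass at $0$ proves the claim.

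For $h\leqs y\leqs h+1$, \eqref{v bound} shows that $U_0(iy)\leqs2$. As $U_0\geqs0$, Harnack's inequality gives $|\nabla U_0(iy)|\leqs2U_0(iy)/y$. Hence
\begin{equation}\label{F high}
|F(iy)-b|\leqs4/h\qquad(h\leqs y\leqs h+1).
\end{equation}
In particular, if $h>4/b$ then $\Re F>0$ throughout the upper half-plane.

\subsection{Behaviour above $\mc F$}
Fix $x\in\mc F$. On the half-disc $\mb D_+=\{|z|\leqs1,\ \Im z\geqs0\}$ put
\[
v_1(z)=\frac{v(x+\ell z)-g}\ell-a\Im z,\qquad U_1(z)=\frac{U(x+\ell z)-g}\ell-a\Im z .
\]
Let $G_0$ be the harmonic function on $\mb D_+$ with the boundary values of $v_1$. By \eqref{flat}, $G_0\leqs\delta$ and $G_0(i/2)\geqs v_1(i/2)\geqs-\delta$. For $0<\tau\leqs\frac12$, Harnack's inequality applied to $\delta-G_0$ gives $\nabla G_0(i\tau)=O_\tau(\delta)$.

The harmonic function $G_1=U_1-G_0$ is continuous and non-negative on $\mb D_+$, and it vanishes on the diameter. By reflection,
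\[
G_1(z)=\Im\sum_{n\geqs1}\gamma_nz^n,\qquad\gamma_n=\frac2\pi\int_0^\pi G_1(e^{i\varphi})\sin n\varphi\,d\varphi .
\]
Since $|\sin n\varphi|\leqs n\sin\varphi$, we have $|\gamma_n|\leqs n\gamma_1$. Therefore
\begin{equation}\label{F low}
F(x+i\tau\ell)=a+\sum_{n\geqs1}n\gamma_n(i\tau)^{n-1}+O_\tau(\delta)=(a+\gamma_1)\big(1+O(\tau)+O_\tau(\delta/a)\big),
\end{equation}
where $\gamma_1\geqs0$. No upper bound for $\gamma_1$ will be needed.

\subsection{Harmonic measure}
For $\Re\zeta>0$ define
\[
\Phi(\zeta)=\frac2\pi\Re\arcsin\frac\zeta a=\frac2\pi\arcsin\frac{2\Re\zeta}{|\zeta+a|+|\zeta-a|}.
\]
This function is continuous, takes values in $[0,1]$, is harmonic off $[a,\infty)$ and equals $1$ on that ray. Hence it is superharmonic, and so is $\Phi\circ F$. Comparing with the Poisson integral on the half-plane $y>\tau\ell$, we get
\begin{equation}\label{super}
\int_{\mb R}\Phi(F(x+i\tau\ell))\,d\nu_h(x)\leqs\Phi(F(i(h+\tau\ell))).
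\end{equation}

If $q\geqs a$ and $|\zeta-q|\leqs\epsilon'q$ with $\epsilon'<1$, then the second formula for $\Phi$ gives $\Phi(\zeta)\geqs\frac2\pi\arcsin\frac{1-\epsilon'}{1+\epsilon'}$. So by \eqref{F low} we can choose first $\tau$ and then $\delta$, in terms of $a$ and $\epsilon$, such that the integrand in \eqref{super} is at least $1-\epsilon/2$ on $\mc F$. By \eqref{F high}, the right side of \eqref{super} is at most $\Phi(b)+\epsilon/2$ once $h_0$ is large enough. Thus $\nu_h(\mc F)\leqs\Phi(b)+\epsilon=\frac2\pi\arcsin(b/a)+\epsilon$. \qed

\section{Resonance on a window: Proof of Proposition \ref{D prop}}

\subsection{Mean values against the resonator}
By \eqref{satake} and \eqref{pnt},
\begin{equation}\label{Q bounds}
\max_{n\in\mc Q}\frac{|a_j(n)|}{\sqrt n}\ll\LL^{-4},\qquad\max_{n\in\mc Q}|r(n)|\ll\LL^{-3},\qquad\sum_{n\in\mc Q}\frac{|a_j(n)|^2}n\ll1 .
\end{equation}
For the last bound, note that $\Lambda(n)\geqs\log\LL$ and $n\leqs\LL^{O(1)}$ on $\mc Q$.

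\begin{lem}\label{P lem}
The measure $\mb P$ has the following properties.
\begin{enumerate}
\item[(i)] If $g$ is supported on integers $n\leqs HT^{-\epsilon}$ with $n_{\mc P}=1$, then
\[
\mb E\Big|\sum_ng(n)n^{-it}\Big|^2\ll\sum_n|g(n)|^2 .
\]
\item[(ii)] For measurable $\mc E\subset I$ we have $\mb P(\mc E)\ll e^{J/40}(\operatorname{meas}(\mc E)/H)^{1/2}$.
\item[(iii)] If $g(n)\ll|a_j(n)|/\sqrt n$ on $\mc Q$, then
\[
\mb E\Big|\sum_{n\in\mc Q}g(n)\big(n^{-it}-\ol{r(n)}\big)\Big|^2\ll1 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $\|\cdot\|$ for the $\ell^2$ norm of the coefficients of a Dirichlet polynomial. This is also its $L^2$ norm when the $p^{-it}$ are replaced by independent variables $z_p$, uniformly distributed on the unit circle. We have $\|R\|\geqs1$, and $\int_I|R|^2dt\asymp H\|R\|^2$ by \eqref{mv}. In (i), the product of the given polynomial with $R$ has length at most $H$. The two factors involve disjoint sets of primes, so their norms multiply, and (i) follows from \eqref{mv}.

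Put $\rho_p=\sum_{l=1}^{l_0}r(p^l)z_p^l$ and $S_p=\|\rho_p\|^2$. Then $\sum_pS_p=S$ and $|\rho_p|^2\leqs l_0S_p=o(1)$. Let $\rho_p^+$ be defined in the same way with $|r|$ in place of $r$. Comparing coefficients,
\[
\|R^2\|^2\leqs\prod_p\big(1+\|2\rho_p^++(\rho_p^+)^2\|^2\big)\leqs\prod_p(1+5S_p)\leqs e^{J/20}.
\]
Thus $\int_I|R|^4dt\ll He^{J/20}$, and (ii) follows by Cauchy--Schwarz.

For (iii), let $G$ denote the polynomial inside the absolute value, and let $R_\infty=\prod_p(1+\rho_p)$. Under the density $|R_\infty|^2/\|R_\infty\|^2$ the $z_p$ are still independent, with densities
\[
\frac{|1+\rho_p|^2}{1+S_p}=1+\rho_p+\ol{\rho_p}+O(S_p),
\]
each at most $2$. By \eqref{Q bounds}, the variable $\sum_{l=1}^{l_0}g(p^l)z_p^l$ then has mean $\sum_lg(p^l)\ol{r(p^l)}+O(\LL^{-4}S_p)$ and variance at most $2\sum_l|g(p^l)|^2$. Summing over $p$ gives $\|R_\infty G\|\ll\|R_\infty\|$. By Rankin's trick,
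\[
\|R_\infty-R\|^2\leqs2^{-J}\prod_p(1+2S_p)\leqs2^{-J/2}.
\]
Since $\sup|G|\leqs\LL^{O(1)}$, we deduce that $\|RG\|\ll\|R\|$. As $RG$ has length at most $H$, (iii) follows from \eqref{mv}.
\end{proof}

For the rest of this section fix $j$ and $x\in\mc X$, and write $Y=Y_j$, $\xi=\eta x$ and $s_0=\frac12+i(t+\xi)$. In averages over $t$ the difference $s-s_0$ is held fixed. We say that a statement holds \emph{almost always} if its $\mb P$-probability is $1-o(1)$, uniformly in $x$. By the definition of $\mc D_j$,
\begin{equation}\label{split}
D_j(s)=E(s)D^\flat(s)+W(s),
\end{equation}
where
\[
E(s)=\sum_{\substack{n=n_{\mc P}\\\Omega(n)\leqs J}}\frac{\lambda_j(n)}{n^s},\qquad D^\flat(s)=\sum_{\substack{n\leqs Y\\n_{\mc P}=1}}\frac{\lambda_j(n)}{n^s},\qquad W(s)=\sum_{\substack{n\leqs Y\\\Omega(n_{\mc P})>J}}\frac{\lambda_j(n)}{n^s}.
\]
We treat these three polynomials in turn.

\subsection{The resonating primes}
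Put
\[
P_l(s)=\sum_{p\in\mc P}\frac{a_j(p^l)}{lp^{ls}},\qquad P(s)=\sum_{l\geqs1}P_l(s),\qquad\Gamma=\Re P(s_0).
\]
Suppose that $|s-s_0|\leqs2/\log\LL$. For $p\in\mc P$ we have $p^{1/2-\sigma}\ll1$, and \eqref{satake} gives $2|\alpha_{\pi_j,i}(p)|p^{-\sigma}\leqs p^{-2/l_0}$ for large $T$. Hence
\begin{equation}\label{tail}
\sum_{l>l_0}2^l|P_l(s)|\ll1 .
\end{equation}
For $l\leqs l_0$, Lemma \ref{P lem}(iii), Cauchy--Schwarz and \eqref{Q bounds} give $\mb E|P_l(s)|^2\ll1+S\ll\LL$. By \eqref{submean} with $r=r_1=1/\log\LL$ and Markov's inequality, we almost always have
\[
\sum_{l\geqs1}2^l|P_l(s)|\leqs\LL^{2/3}\qquad(|s-s_0|\leqs1/\log\LL).
\]

Assume this bound and let $|s-s_0|\leqs y_0$. Cauchy's estimate for $P'$ shows that $P(s)=P(s_0)+o(1)$. Moreover, for $|z|\leqs2$,
\[
\sum_{n=n_{\mc P}}\frac{\lambda_j(n)z^{\Omega(n)}}{n^s}=\exp\Big(\sum_{l\geqs1}z^lP_l(s)\Big),
\]
and $E(s)$ is the Taylor polynomial of degree $J$ of this function, evaluated at $z=1$. Cauchy's estimate gives $|E(s)-e^{P(s)}|\leqs2^{-J}\exp(\LL^{2/3})=o(|e^{P(s)}|)$. So almost always
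\begin{equation}\label{E size}
|E(s)|\asymp e^\Gamma\qquad(|s-s_0|\leqs y_0).
\end{equation}

We now show that $\Gamma$ is large. Take $g(n)=\Lambda(n)a_j(n)n^{-1/2-i\xi}/\log n$ in Lemma \ref{P lem}(iii). Together with \eqref{tail}, this gives $\mb E|P(s_0)-\Sigma|^2\ll1$, where
\[
\Sigma=\sum_{n\in\mc Q}g(n)\ol{r(n)}=\frac{8V}w\sum_{k=1}^Kc_k\sum_{n\in\mc N_k}\frac{\Lambda(n)a_j(n)\ol{A(n)}}{n^{1+i\xi}}.
\]
By \eqref{satake}, the prime powers $p^l$ with $l>l_0$ contribute $o(1)$ to \eqref{pnt}, since they lie in the tail of an absolutely convergent series. Thus \eqref{pnt} and Cauchy--Schwarz give
\[
\sum_{n\in\mc N_k}\frac{\Lambda(n)a_j(n)\ol{A(n)}}n=(1+o(1))w,\qquad\sum_{n\in\mc N_k}\frac{\Lambda(n)|a_j(n)A(n)|}n\leqs(\sqrt m+o(1))w .
\]
On $\mc N_k$ we have $|n^{-i\xi}-e^{-ik\Delta\xi}|\leqs w|\xi|\leqs1/(20Km)$. Since $|c_k|\leqs2$ and $x\in\mc X$, it follows that
\[
\Re\Sigma\geqs8V\big(f(\Delta\xi)-\tfrac1{10}-o(1)\big)\geqs3V .
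\]
By Chebyshev's inequality, $\Gamma\geqs2V$ almost always.

\subsection{The remaining primes}
Since $Y\leqs HT^{-\epsilon}$, Lemma \ref{P lem}(i) and \eqref{l2} give
\begin{equation}\label{flat mean}
\mb E|D^\flat(s)|^2\ll\LL\,Y^{2\max(1/2-\sigma,0)}
\end{equation}
uniformly for all $s-s_0\in\mb C$. The power of $Y$ changes by a bounded factor on a disc of radius $1/\LL$. So \eqref{submean} with $r_1=1/\LL$ gives
\[
\mb E\max_{|s-s_0|\leqs y_0}|D^\flat(s)|^2Y^{-2\max(1/2-\sigma,0)}\ll\LL(\LL y_0)^2=\LL^{6/5}.
\]
Hence, almost always,
\begin{equation}\label{flat upper}
|D^\flat(s)|\leqs\LL\,Y^{\max(1/2-\sigma,0)}\qquad(|s-s_0|\leqs y_0).
\end{equation}

For the lower bound, define $M^\flat$ in the same way as $D^\flat$ but with $\mu_j$ in place of $\lambda_j$. It also satisfies \eqref{flat mean}. The Dirichlet polynomial $D^\flat M^\flat-1$ is supported on $n>Y$. Thus $(D^\flat(s)M^\flat(s)-1)Y^{s-1/2}$ is bounded for $\sigma\geqs\frac12$, and is the Poisson integral of its values on $\sigma=\frac12$. By Cauchy--Schwarz and \eqref{flat mean}, its expected modulus at $s_0+iv$ is $\ll\LL$ for every real $v$. At $s_1=s_0+y_0/2$ we therefore have
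\[
\mb E|D^\flat(s_1)M^\flat(s_1)-1|\ll\LL\,Y^{-y_0/2}=o(1).
\]
Also $|M^\flat(s_1)|\leqs\LL$ almost always. So almost always
\begin{equation}\label{flat lower}
|D^\flat(s_1)|\geqs1/(2\LL).
\end{equation}

\subsection{The truncation error}
By Rankin's trick and \eqref{l2},
\[
\sum_{\substack{n\leqs Y\\\Omega(n_{\mc P})>J}}\frac{|\lambda_j(n)|^2}n\ll2^{-J}\LL\exp\bigg(\sum_{p\in\mc P}\sum_{l\geqs1}\frac{2^l|\lambda_j(p^l)|^2}{p^l}\bigg)\ll2^{-J}\LL^{O(1)}.
\]
Here the terms with $l\leqs l_0$ contribute $O(\log\LL)$ to the double sum by \eqref{l2}. The others contribute $O(1)$, because $|\lambda_j(p^l)|\leqs d^lp^{l/2-4l/l_0}$ by \eqref{satake}. Now \eqref{mv} and \eqref{submean} yield
\[
\int_I\max_{|s-s_0|\leqs y_0}|W(s)|^2dt\ll HT^{4y_0}2^{-J}\LL^{O(1)}\ll H2^{-J/2}.
\]
By Lemma \ref{P lem}(ii), the probability that this maximum exceeds $1$ is $\ll e^{J/40}2^{-J/4}=o(1)$. Inserting this and \eqref{E size}, \eqref{flat upper}, \eqref{flat lower} into \eqref{split}, and recalling that $\Gamma\geqs2V$, we obtain Proposition \ref{D prop}. \qed

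\section{Growth of the remainder: Proof of Proposition \ref{B prop}}

Write $Y=Y_j$ and $C_0=6h^2(d+1)+1$, and consider
\[
Q(s)=\big(L_j(s)-D_j(s)\big)Y^{s-1/2}\,\frac{s-1}s\Big(1+\frac{s-\frac12-iT}H\Big)^{-d-2}.
\]
This is holomorphic for $\sigma\geqs\frac12$. The Dirichlet series of $L_j-D_j$ is supported on $n>Y$, so $(L_j(s)-D_j(s))Y^s$ is bounded for $\sigma\geqs2$. With \eqref{convex}, this shows that $Q(s)=O_T(|s|^{-2})$ for $\sigma\geqs\frac12$. Hence $Q$ belongs to the Hardy space of this half-plane, and its $L^2$ norm on vertical lines is largest on $\sigma=\frac12$.

On that line we bound the contribution of $L_j$ by the definition of $\mc M$. We bound that of $D_j$ by applying \eqref{mv} and \eqref{l2} on consecutive intervals of length $H$. This gives $\int_{\mb R}|Q(\frac12+it)|^2dt\ll H\LL\mc M$. Therefore, for $s=\frac12+y+it$ with $0\leqs y\leqs C_0$,
\[
\int_T^{T+H}|L_j(s)-D_j(s)|^2dt\ll H\LL\mc M\,Y^{-2y}.
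\]
Since $2\kappa_j+\epsilon\leqs d_j$, the estimates \eqref{stirling}, \eqref{mv} and \eqref{l2} also give
\[
\int_T^{T+H}|X_j(s)D_j(1-\ol s)|^2dt\ll H\LL\,T^{-2d_jy}(YT^\epsilon)^{2y}\leqs H\LL\,Y^{-2y}.
\]
Combining these bounds with \eqref{stirling} and the symmetry \eqref{symm}, we obtain
\[
\int_T^{T+H}\BB_j(\sigma+it)^2dt\ll H\LL\mc M\,T^{2b_j|\sigma-1/2|}\qquad(|\sigma-\tfrac12|\leqs C_0).
\]
Applying \eqref{submean} with $r_1=1/\LL$, we deduce that
\[
\int_I\ \max_{|s-1/2-it|\leqs6h^2\eta}\BB_j(s)^2\,T^{-2b_j|\sigma-1/2|}\,dt\ll H\LL^3\mc M .
\]
By the definition of $\eta$ we have $T^{2\eta}=\mc M^2\exp(2\LL/\log\LL)\geqs\mc Me^{2J}$. So the maximum exceeds $T^{2\eta}$ only on a set of measure $\ll H\LL^3e^{-2J}$. By Lemma \ref{P lem}(ii), this set has $\mb P$-probability $o(1)$. \qed

\end{document}
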